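\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\tw}[1]{{}^{\tau}{#1}}

\begin{document}

\title[Essential dimension at a prime and Grothendieck-Serre]{Essential dimension at a prime and the Grothendieck-Serre Conjecture}
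\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field $k$ and $\tau$ be a $G$-torsor over a regular local ring containing $k$. Z.~Reichstein and D.~Tossici conjectured that $\tau$ comes from a variety of dimension $d$, where $d$ is the essential dimension of the generic fiber of $\tau$. The case $d=0$ is the Grothendieck-Serre conjecture. We prove their conjecture at every prime $p \neq \cha(k)$, that is, after a finite \'etale extension of degree prime to $p$. The ring may be semi-local, and in characteristic $0$ the group may be any linear algebraic group. We also show that in this generality the extension cannot be avoided: for every $d \geqslant 1$ there is a torsor under a finite group which needs $2d$ parameters over the ring and only $d$ over its field of fractions.
\end{abstract}

\maketitle

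\section{Introduction}

Let $k$ be an algebraically closed field and $G$ be a smooth linear algebraic group over $k$. Consider $G$-torsors $\tau \colon T \to \Spec(A)$ and $\nu \colon W \to Y$, where $A$ is a $k$-algebra and $Y$ is a scheme of finite type over $k$. We will call $\tau$ a \emph{pull-back} of $\nu$ if there is a Cartesian diagram of $k$-morphisms
\[ \xymatrix{ T \ar[d]_{\tau} \ar[rr] & & W \ar[d]^{\nu} \\
\Spec(A) \ar[rr] & & Y } \]
whose top arrow is $G$-equivariant. The \emph{essential dimension} $\ed(\tau)$ is the least value of $\dim(Y)$ in such a diagram. When $A$ is a field, this is the usual notion: the least transcendence degree over $k$ of a subfield to which $\tau$ descends.

Now let $R$ be a regular local ring containing $k$, with field of fractions $K$. According to the Grothendieck-Serre conjecture, a $G$-torsor $\tau$ over $R$ is split as soon as its generic fiber $\tau_K$ is. In our setting this is a theorem of J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren~\cite{cto}; for generalizations, see~\cite{fp, bcs, liu}. It says that $\ed(\tau_K) = 0$ implies $\ed(\tau) = 0$. Reichstein and Tossici proposed that the generic fiber should control the complexity of $\tau$ in every case.

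\begin{conj}[{\cite[Conjecture 1.6]{rt}}] \label{conj.rt}
If $G$ is connected and reductive, then $\ed(\tau) = \ed(\tau_K)$ for every $G$-torsor $\tau$ over $R$.
\end{conj}

They checked this at the two extremes, $\ed(\tau_K) = 0$ and $\ed(\tau_K) = \ed(G)$. That is enough for groups such as $\PGL_2$, $\PGL_3$, $\PGL_6$ and $G_2$, where no intermediate values occur. They also raised the question of what happens for semi-local rings and for non-reductive groups. Reichstein and F.~Scavia~\cite{rs1, rs2} later showed, under mild assumptions on the characteristic, that essential dimension does not go up under specialization. Their results bound the essential dimension of the closed fiber of $\tau$, rather than that of $\tau$ itself.

Most known lower bounds on essential dimension are in fact bounds on essential dimension at a prime $p$. Recall that $\ed(\tau_K; p)$ is the minimum of $\ed(\tau_{K'})$ over the finite field extensions $K'/K$ of degree prime to $p$; see~\cite{merkurjev}. Over a ring we will only allow finite \'etale extensions.

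\begin{defin}
Let $R$ be a regular semi-local domain containing $k$ and $\tau$ be a $G$-torsor over $R$. We define $\ed(\tau; p)$ as the minimum of $\ed(\tau_{R'})$, where $R'$ ranges over the connected finite \'etale $R$-algebras of degree prime to $p$.
\end{defin}

Since $R'$ is finite over $R$, this definition does not allow us to pass to a Nisnevich neighborhood or to a henselization. For the generic fiber $\tau_K$ we keep the usual definition, in which $K'/K$ need not be separable. Our main results will be proved under the following assumption:
\begin{equation} \label{e.assumption}
\text{either $\cha(k) = 0$, or $G$ is connected and reductive.}
\end{equation}

\begin{thm} \label{thm.main1}
Assume~\eqref{e.assumption}. Let $R$ be a regular semi-local domain containing $k$, with field of fractions $K$, and $\tau$ be a $G$-torsor over $R$. Then
\[ \ed(\tau; p) = \ed(\tau_K; p) \]
for every prime $p \neq \cha(k)$.
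\end{thm}

We will deduce Theorem~\ref{thm.main1} from a more precise statement, in which the torsor $\nu$ is fixed in advance. It may be viewed as a counterpart of \cite[Theorem 1.4]{rt} for torsors $\nu$ which are not versal.

\begin{thm} \label{thm.main2}
Let $G$, $R$, $K$, $\tau$ and $p$ be as in Theorem~\ref{thm.main1}, and let $\nu$ be a $G$-torsor over a scheme of finite type over $k$. Then the following conditions are equivalent:

\smallskip
(1) $\tau_{K'}$ is a pull-back of $\nu$ for some finite field extension $K'/K$ of degree prime to $p$,

\smallskip
(2) $\tau_{R'}$ is a pull-back of $\nu$ for some connected finite \'etale $R$-algebra $R'$ of degree prime to $p$.
\end{thm}

In characteristic $0$ every prime is allowed, and we obtain Conjecture~\ref{conj.rt} ``up to a zero-cycle of degree one''.

\begin{cor} \label{cor.main3}
Let $\cha(k) = 0$, $G$ be any linear algebraic group over $k$, and $R$, $K$, $\tau$ be as above. Set $d = \ed(\tau_K)$. Then there are a $G$-torsor $\nu$ over a $d$-dimensional integral variety and finite \'etale $R$-algebras $R_1, \dots, R_s$, whose degrees have greatest common divisor $1$, such that each $\tau_{R_i}$ is a pull-back of $\nu$.
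\end{cor}

Our last theorem shows that the extensions of $R$ in these statements cannot be removed, even at the cost of adding a constant.

\begin{thm} \label{thm.main4}
Let $\cha(k) = 0$, $d \geqslant 1$, and let $R$ be the localization of $k(u_1, \dots, u_d)[x_1, \dots, x_d]$ at the ideal $(x_1, \dots, x_d)$. There exist a finite group $G$ and a $G$-torsor $\tau$ over $R$ such that
\[ \ed(\tau_K) = d \quad \text{and} \quad \ed(\tau) = 2d. \]
\end{thm}

These results fall short of deciding Conjecture~\ref{conj.rt} as it is stated. Theorem~\ref{thm.main1} requires an extension of $R$, and the group in Theorem~\ref{thm.main4} is not connected.

The proof of Theorem~\ref{thm.main2} does not use the Grothendieck-Serre conjecture. In Section~\ref{sect.models} we embed the total space of $\nu$, after a modification of degree prime to $p$, in a smooth projective $G$-variety. In positive characteristic we do this by combining Gabber's alterations with Bergh's destackification. Twisting this variety by $\tau$ gives a smooth projective $R$-scheme, on which we move cycles in Section~\ref{sect.moving}. Over a field, twisting and moving zero-cycles were used in a similar way by A.~Duncan and Reichstein~\cite{dr} in their study of $p$-versality. Moving lemmas for multisections over one-dimensional bases can be found in the work of O.~Gabber, Q.~Liu and D.~Lorenzini~\cite{gll}. The proof of Theorem~\ref{thm.main4} in Section~\ref{sect.finite} is independent of the rest of the paper. It relies on the Jordan property for birational automorphism groups of rationally connected varieties.

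\section{Preliminaries on twisting and finite subgroups}

Let $\tau \colon T \to \Spec(A)$ be a $G$-torsor and $V$ be a quasi-projective $G$-scheme over $k$ with an ample $G$-linearized line bundle. By descent, the twist
\[ \tw{V} = (T \times_k V)/G \]
is a quasi-projective $A$-scheme. It is \'etale locally isomorphic to $V \times_k \Spec(A)$. In particular, if $V$ is smooth, projective or of pure dimension $n$, then $\tw{V} \to \Spec(A)$ is smooth, projective or of pure relative dimension $n$, respectively. If $U \subset V$ is a dense $G$-invariant open subscheme, then $\tw{U}$ is open in $\tw{V}$ and dense in every fiber.

\begin{lemma} \label{lem.twist}
Suppose that a $G$-invariant open subscheme $U \subset V$ is the total space of a $G$-torsor $\nu_1 \colon U \to Y_1$. Let $A'$ be an $A$-algebra. Then $\tau_{A'}$ is a pull-back of $\nu_1$ if and only if $\tw{U}(A') \neq \emptyset$.
\end{lemma}

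\begin{proof}
The $A'$-points of $\tw{U}$ are the $G$-equivariant $k$-morphisms $T_{A'} \to U$. Such a morphism induces a map $\Spec(A') \to Y_1$ on the quotients. The resulting square is Cartesian, because every morphism of $G$-torsors over the same base is an isomorphism.
\end{proof}

The next lemma is a $p$-local form of the reduction of structure theorem of V.~Chernousov, P.~Gille and Reichstein~\cite{cgr}. We include the short proof.

\begin{lemma} \label{lem.finite}
Let $G$ be a connected reductive group, $p \neq \cha(k)$ be a prime and $\mu$ be a $G$-torsor over a field $F$ containing $k$. Then there are a finite $p$-subgroup $S \subset G$ and a finite extension $F'/F$ of degree prime to $p$ such that $\mu_{F'}$ admits reduction of structure to $S$.
\end{lemma}

\begin{proof}
Let $D \subset G$ be a maximal torus and $N$ be its normalizer. The twist of $G$ by $\mu$ has a maximal torus defined over $F$. Thus the twist of $G/N$ has an $F$-point, and $\mu$ reduces to $N$. Let $P$ be a Sylow $p$-subgroup of $N/D$ and $N_P \subset N$ be its preimage. The twist of $N/N_P$ is finite \'etale of degree prime to $p$. Hence, over some extension $F'/F$ of degree prime to $p$, our torsor comes from an $N_P$-torsor $\mu'$.

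Set $q = |P|$. The group $H^2(P, D(k))$ is killed by $q$, and $D(k)$ is $q$-divisible. So the class of the extension $N_P$ comes from $H^2(P, D[q])$. In other words, there is a subgroup $S_0 \subset N_P$ which maps onto $P$ and satisfies $S_0 \cap D = D[q]$. Let $S = D[q^2] \cdot S_0$ and $D' = D/D[q]$.

The variety $N_P/S_0$ is a principal homogeneous space under $D'$, and $N_P/S$ is its quotient by $D'[q]$. Twist by $\mu'$. Then $D'$ becomes a torus $D''$ over $F'$, the variety $N_P/S_0$ becomes a $D''$-torsor $E$, and $N_P/S$ becomes a $D''$-torsor of class $q[E]$. The torus $D''$ splits over an extension of degree dividing $q$, so $q$ kills $H^1(F', D'')$. We conclude that the twist of $N_P/S$ has an $F'$-point, i.e., that $\mu'$ reduces to $S$.
\end{proof}

\section{Smooth projective models} \label{sect.models}

The purpose of this section is to prove the following.

\begin{prop} \label{prop.model}
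Assume~\eqref{e.assumption}. Let $p \neq \cha(k)$ be a prime and $\mu$ be a $G$-torsor over a finitely generated field extension $F_0$ of $k$. Then there exist

\smallskip
(a) a finite extension $F_1/F_0$ of degree prime to $p$,

\smallskip
(b) a smooth projective $G$-scheme $V$ of pure dimension, with an ample $G$-linearized line bundle, and

\smallskip
(c) a dense $G$-invariant open subscheme $U \subset V$,

\smallskip \noindent
such that $U$ is the total space of a $G$-torsor $U \to Y_1$, where $Y_1$ is an integral variety with function field $F_1$, and the generic fiber of this torsor is $\mu_{F_1}$.
\end{prop}

Note that the conclusion is preserved if we replace $Y_1$ by a dense open subvariety and $U$ by its preimage. In positive characteristic we will use three known results in place of resolution of singularities.

\smallskip
{\bf (A)} (Gabber; see~\cite[Theorem 2.1]{it}.) Let $Y_0$ be an integral projective variety over $k$, $C \subsetneq Y_0$ be a closed subset and $p \neq \cha(k)$. Then there is a generically finite surjective morphism $Y \to Y_0$ of degree prime to $p$ such that $Y$ is smooth, connected and projective, and the preimage of $C$ is the support of a strict normal crossings divisor.

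\smallskip
{\bf (B)} (D.~Bergh~\cite[Theorem 1.2]{bergh}.) Let $\mathcal V$ be a smooth separated Deligne-Mumford stack of finite type over $k$, whose stabilizers are abelian of order prime to $\cha(k)$. Then there is a finite sequence of blow-ups with smooth centers and root constructions along smooth divisors, $\mathcal V' \to \mathcal V$, such that the coarse space of $\mathcal V'$ is smooth. This sequence is functorial with respect to smooth stabilizer-preserving morphisms.

\smallskip
{\bf (C)} (See~\cite[Section 6.2]{bk}.) A connected reductive group $G$ over $k$ has a smooth projective $G \times G$-equivariant compactification $\overline{G}$.

\begin{proof}[Proof of Proposition~\ref{prop.model}]
We will consider two cases.

\smallskip
{\bf Case 1:} $\cha(k) = 0$. Here we can take $F_1 = F_0$. Extend $\mu$ to a torsor $U \to Y_1$ over a smooth affine model of $F_0$. Then $U$ is smooth, affine and of pure dimension. Embed it equivariantly as a closed subscheme of a representation $M$ of $G$, and let $V$ be the canonical resolution of singularities of its closure in $\bbP(M \oplus k)$. This resolution is an isomorphism over $U$ and is obtained by blowing up $G$-invariant centers. Hence $G$ acts on $V$, and $V$ has an ample $G$-linearized line bundle.

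\smallskip
{\bf Case 2:} $G$ is connected and reductive. By Lemma~\ref{lem.finite} we may assume that $\mu$ comes from an $S$-torsor, where $S \subset G$ is a finite $p$-group. Set $e = |S|$. Spread this $S$-torsor out over an open subset of a projective model of $F_0$ and apply (A). We obtain a smooth projective variety $Y$, whose function field $F_1$ has degree prime to $p$ over $F_0$, a strict normal crossings divisor $\Delta \subset Y$, and an $S$-torsor $Z \to Y \setminus \Delta$. The associated $G$-torsor
\[ U = G \times^S Z \longrightarrow Y \setminus \Delta \]
has generic fiber $\mu_{F_1}$.

Let $\mathcal Y \to Y$ be the stack obtained by taking the $e$th root of every component of $\Delta$. It is a smooth proper Deligne-Mumford stack with coarse space $Y$, and its stabilizers are of the form $\mu_e^j$. Since $e$ is invertible in $k$, Abhyankar's lemma tells us that $Z$ extends to an $S$-torsor $\mathcal Z \to \mathcal Y$. Let $\overline{G}$ be as in (C), with $S$ acting by right translations, and set
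\[ \mathcal V = \overline{G} \times^S \mathcal Z. \]
The morphism $\mathcal V \to \mathcal Y$ is representable, smooth and projective. Therefore $\mathcal V$ is a smooth proper Deligne-Mumford stack, and its stabilizers are abelian $p$-groups. The group $G$ acts on $\mathcal V$ by left translations on $\overline{G}$, and the scheme $U$ is a dense $G$-invariant open substack.

Let $\mathcal V' \to \mathcal V$ be given by (B) and $V$ be the coarse space of $\mathcal V'$. Then $V$ is smooth. It remains to check three things.

First, $\mathcal V' \to \mathcal V$ is an isomorphism over $U$. This follows from functoriality, applied to the morphisms $U \to \mathcal V$ and $U \to \Spec(k)$. Thus $U$ is open and dense in $V$.

Second, $V$ is projective. Root constructions do not change the coarse space. A representable projective morphism of our stacks induces a projective morphism of their coarse spaces. Indeed, some power of a relatively ample line bundle descends to the coarse space, and ampleness on the fibers can be checked after a finite surjective pull-back. Applying this to $\mathcal V \to \mathcal Y$ and to each blow-up, we see that $V \to Y$ is projective.

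Third, $G$ acts on $V$. The action map and the projection $G \times \mathcal V \to \mathcal V$ are both smooth and stabilizer-preserving. By functoriality the action map lifts to a morphism $G \times \mathcal V' \to \mathcal V'$. Passing to coarse spaces, we obtain a morphism $G \times V \to V$ which extends the action on $U$. The axioms of a group action hold on $V$ because they hold on the dense open subscheme $U$.

Finally, since $G$ is connected and $V$ is smooth, some power of any ample line bundle on $V$ admits a $G$-linearization; see~\cite[Corollary 1.6]{git}.
\end{proof}

\section{Moving multisections} \label{sect.moving}

We will use Chow's moving lemma in the following form; see~\cite{hoyt} or \cite[Section 11.4]{fulton}. Let $\mathcal X$ be a smooth quasi-projective variety over $k$ and $B_1, \dots, B_l \subset \mathcal X$ be closed integral subvarieties. Then every cycle on $\mathcal X$ is rationally equivalent to a cycle each of whose components meets each $B_i$ properly and generically transversely.

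\begin{lemma} \label{lem.moving}
Let $X$ be a smooth connected affine variety over $k$ and $\Sigma \subset X$ be a finite non-empty set of closed points. Let $\pi \colon \mathcal X \to X$ be a smooth projective morphism of pure relative dimension $n$, and $\mathcal U \subset \mathcal X$ be an open subscheme which is dense in every fiber. Assume that the generic fiber of $\pi$ has a zero-cycle of degree $m$.

Then there are an open neighborhood $X'$ of $\Sigma$, closed subschemes $Z_1, \dots, Z_s$ of $\mathcal U \times_X X'$ which are finite \'etale over $X'$, and integers $a_1, \dots, a_s$, such that
\[ a_1 \deg(Z_1/X') + \dots + a_s \deg(Z_s/X') = m. \]
\end{lemma}

\begin{proof}
Let $r = \dim(X)$. Then $\mathcal X$ is smooth and quasi-projective over $k$, of pure dimension $r + n$. Taking the closure of the given zero-cycle, we obtain an $r$-cycle $\zeta$ on $\mathcal X$ with $\pi_* \zeta = m [X]$.

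Set $\Phi = \pi^{-1}(\Sigma)$ and $B = \Phi \setminus \mathcal U$. Here $\Phi$ is smooth of pure dimension $n$ and $\dim(B) < n$. Apply the moving lemma, on each connected component of $\mathcal X$, to the components of $\Phi$ and of $B$. We find that $\zeta$ is rationally equivalent to a cycle $\sum a_j [Z_j]$, where each $Z_j$ is integral of dimension $r$, is disjoint from $B$, and meets $\Phi$ transversely in finitely many points.

At a point $z \in Z_j \cap \Phi$ the variety $Z_j$ is smooth, and its tangent space is complementary to $T_z \Phi = \ker(d\pi_z)$. Hence $Z_j \to X$ is \'etale at $z$. Let $C_j \subset Z_j$ be the closed set of points which lie outside $\mathcal U$ or at which $Z_j \to X$ is not \'etale. We have just seen that $C_j \cap \Phi = \emptyset$. Since $\pi$ is proper,
\[ X' = X \setminus \bigcup_j \pi(C_j) \]
is an open neighborhood of $\Sigma$. Over $X'$ each $Z_j$ is contained in $\mathcal U$ and is proper and \'etale, hence finite \'etale (possibly empty). Proper push-forward preserves rational equivalence, and the Chow group of $r$-cycles on $X$ is freely generated by $[X]$. Therefore $\sum a_j \deg(Z_j/X') = m$.
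\end{proof}

We now pass to arbitrary regular semi-local rings.

\begin{prop} \label{prop.moving}
Let $V$ be a smooth projective $G$-scheme of pure dimension, with an ample $G$-linearized line bundle, and $U \subset V$ be a dense $G$-invariant open subscheme. Let $R$ be a regular semi-local domain containing $k$, with field of fractions $K$, and $\tau$ be a $G$-torsor over $R$. Let $p$ be any prime.

If $\tw{V}(K') \neq \emptyset$ for some finite extension $K'/K$ of degree prime to $p$, then $\tw{U}(R') \neq \emptyset$ for some connected finite \'etale $R$-algebra $R'$ of degree prime to $p$.
\end{prop}

\begin{proof}
Let $m = [K' : K]$. The given point spreads out to an $R$-morphism $\Spec(\Lambda) \to \tw{V}$, where $\Lambda$ is an $R[1/f]$-algebra which is free of rank $m$, for some $0 \neq f \in R$.

Since $k$ is perfect, $R$ is a filtered direct limit of smooth $k$-algebras by Popescu's theorem~\cite{popescu}. Thus there is a homomorphism $A \to R$ from a smooth $k$-algebra such that $\tau$, $f$, $\Lambda$ and the above morphism are all defined over $A$. As $R$ is a domain, we may assume that $X = \Spec(A)$ is connected. Denote by $\mathcal X \supset \mathcal U$ the twists of $V \supset U$ by the torsor over $A$. The element of $A$ which maps to $f$ is non-zero. Hence the generic fiber of $\mathcal X \to X$ receives a map from a finite scheme of degree $m$, and so has a zero-cycle of degree $m$.

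For each closed point of $\Spec(R)$, choose a closed point of $X$ in the closure of its image. Let $\Sigma$ be the set of these points, and let $X'$, $Z_1, \dots, Z_s$ be as in Lemma~\ref{lem.moving}. The preimage of $X'$ in $\Spec(R)$ is open and contains every closed point, so it is all of $\Spec(R)$. Since $p$ does not divide $m$, some $Z_j$ has degree prime to $p$ over $X'$. Its base change to $R$ is a finite \'etale $R$-scheme of degree prime to $p$ which maps to $\tw{U}$. One of its connected components also has degree prime to $p$, and we take it to be $\Spec(R')$.
\end{proof}

\section{Proofs of Theorems~\ref{thm.main1} and~\ref{thm.main2} and of Corollary~\ref{cor.main3}}

\begin{proof}[Proof of Theorem~\ref{thm.main2}]
For the implication (2) $\Longrightarrow$ (1), take $K'$ to be the field of fractions of $R'$.

Now assume (1). Let $Y$ be the base of $\nu$, and suppose that $\tau_{K'}$ is the pull-back of $\nu$ via $\Spec(K') \to Y$. Let $F_0 \subset K'$ be the residue field of the image point and $\mu$ be the fiber of $\nu$ over this point. Apply Proposition~\ref{prop.model} to $\mu$. We obtain an extension $F_1/F_0$, a $G$-scheme $V$ and a torsor $\nu_1 \colon U \to Y_1$. The generic fiber of $\nu_1$ is a pull-back of $\nu$. After shrinking $Y_1$, we may assume that $\nu_1$ itself is a pull-back of $\nu$.

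The $K'$-algebra $K' \otimes_{F_0} F_1$ has dimension prime to $p$. Consequently, one of its residue fields, say $K''$, has degree prime to $p$ over $K'$ and hence over $K$. By construction $\tau_{K''}$ is a pull-back of $\nu_1$. Lemma~\ref{lem.twist} gives us a $K''$-point of $\tw{U} \subset \tw{V}$. By Proposition~\ref{prop.moving}, $\tw{U}(R') \neq \emptyset$ for some connected finite \'etale $R$-algebra $R'$ of degree prime to $p$. Using Lemma~\ref{lem.twist} again, we see that $\tau_{R'}$ is a pull-back of $\nu_1$, and therefore of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main1}]
By definition, $\ed(\tau_K; p)$ is the least dimension of the base of a torsor $\nu$ satisfying condition (1) of Theorem~\ref{thm.main2}. Similarly, $\ed(\tau; p)$ is the least dimension of the base of a torsor $\nu$ satisfying condition (2). These conditions are equivalent.
\end{proof}

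\begin{proof}[Proof of Corollary~\ref{cor.main3}]
Choose a torsor $\nu$ over a $d$-dimensional integral variety such that $\tau_K$ is a pull-back of $\nu$. Then condition (1) of Theorem~\ref{thm.main2} holds for every prime, with $K' = K$. Let $R_1$ be given by condition (2) for any one prime. Then let $R_2, \dots, R_s$ be given by condition (2) for the primes dividing the degree of $R_1$.
\end{proof}

\begin{rmk}
Let $G$ be connected and reductive. Then Theorem~\ref{thm.main1} remains true for $p = \cha(k)$, provided that $p$ does not divide the torsion index of $G$. Indeed, let $B \subset G$ be a Borel subgroup. By a theorem of Grothendieck~\cite{grothendieck}, the twist of $G/B$ by $\tau_K$ has a closed point of degree prime to $p$. Applying Proposition~\ref{prop.moving} with $U = V = G/B$, we see that $\tau$ reduces to $B$ over a finite \'etale extension $R'$ of degree prime to $p$. Every $B$-torsor over the semi-local ring $R'$ is split, so $\ed(\tau; p) = \ed(\tau_K; p) = 0$. Thus for connected reductive groups the only case not covered is the one where $p$ is both the characteristic of $k$ and a torsion prime of $G$.
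\end{rmk}

\section{Proof of Theorem~\ref{thm.main4}} \label{sect.finite}

In this section $\cha(k) = 0$. We will use the following standard valuation-theoretic bound three times; cf.~\cite{br, ry}.

\begin{lemma} \label{lem.inertia}
Let $G$ be a finite group, $\mu$ be a $G$-torsor over a field $F$ containing $k$, and $v$ be a valuation of $F$ which is trivial on $k$ and has a finitely generated value group. Suppose that the inertia group of $\mu$ at $v$ contains $(\bbZ/2)^d$. If $\mu$ descends to a subfield $k \subset F_0 \subset F$, then
\[ \trdeg_k(F_0) \geqslant \rank v(F_0^*) \geqslant d. \]
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, let $r = \rank v(F_0^*)$, and let $\rho \colon \Gal(\overline{F_0}/F_0) \to G$ describe a torsor over $F_0$ to which $\mu$ descends. Extend $v$ to $\overline{F}$. The absolute inertia group of $F$ maps into the absolute inertia group $I_0$ of $F_0$, so $\rho(I_0)$ contains $(\bbZ/2)^d$. On the other hand, the residue characteristic is $0$, and thus $I_0 \simeq \widehat{\bbZ}^{\, r}$. Hence $r \geqslant d$.
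\end{proof}

We proceed in three steps.

\smallskip
{\bf Step 1: Construction of $\tau$.} By results of Yu.~Prokhorov and C.~Shramov~\cite[Theorem 1.8]{ps} and C.~Birkar~\cite{birkar}, there is a constant $J$ with the following property. If $Q$ is a rationally connected variety of dimension $\leqslant 2d$ over a field of characteristic $0$, then every finite group of birational automorphisms of $Q$ has a normal abelian subgroup of index $\leqslant J$. Fix a non-abelian simple alternating group $H$ of order greater than $J$. Then
\begin{equation} \label{e.jordan}
\text{$H$ does not act faithfully and birationally on any such $Q$.}
\end{equation}
The group $H$ is generated by involutions. By the Riemann existence theorem there is a connected $H$-Galois cover $C \to \bbP^1$ whose inertia groups over the point $t = 0$ have order $2$. Set
\[ G = H^d, \qquad F = k(t_1, \dots, t_d), \qquad E = k(C^d), \]
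and let $\mu$ be the $G$-torsor $\Spec(E) \to \Spec(F)$. Embed $F$ in $K = k(u_1, \dots, u_d, x_1, \dots, x_d)$ by
\[ t_i = u_i x_i^2, \qquad i = 1, \dots, d. \]
Then $K = F(x_1, \dots, x_d)$, and the total space of $\mu_K$ is the spectrum of the field $L = E(x_1, \dots, x_d)$.

Over $k((t))$ the $H$-torsor defined by $C$ comes from the quadratic extension $k((\sqrt{t}))$. Since $\sqrt{t_i} = x_i \sqrt{u_i}$, the $i$th factor of $\mu_K$ extends to an $H$-torsor over the discrete valuation ring $k(u_i)[x_i]_{(x_i)} \subset R$. Its closed fiber comes from the quadratic extension $k(\sqrt{u_i})/k(u_i)$. Taking the product of these $d$ torsors over $R$, we obtain a $G$-torsor $\tau$ with $\tau_K = \mu_K$. The closed fiber $\tau_\kappa$ of $\tau$, over $\kappa = k(u_1, \dots, u_d)$, comes from the $(\bbZ/2)^d$-extension $k(\sqrt{u_1}, \dots, \sqrt{u_d})/\kappa$.

Clearly $\ed(\tau_K) \leqslant \trdeg_k(F) = d$. Also $\ed(\tau) \leqslant 2d$, because $R$ is a local ring of a $2d$-dimensional variety. Now consider the lexicographic monomial valuation in $t_1, \dots, t_d$ on $K$, trivial on $k(x_1, \dots, x_d)$, and the lexicographic monomial valuation in $u_1, \dots, u_d$ on $\kappa$. The inertia groups of $\tau_K$ and $\tau_\kappa$ at these valuations are $(\bbZ/2)^d$. Lemma~\ref{lem.inertia} yields
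\begin{equation} \label{e.fibers}
\ed(\tau_K) = d \quad \text{and} \quad \ed(\tau_\kappa) = d.
\end{equation}

It remains to show that $\ed(\tau) \geqslant 2d$. Suppose that $\tau$ is a pull-back of $\nu \colon W \to Y$, where $\dim(Y) \leqslant 2d$. Replacing $Y$ by the closure of the image of $\Spec(R)$, we may assume that $Y$ is integral and that $k(Y) \subset K$. The generic fiber of $\nu$ is then the spectrum of a $G$-invariant subfield $L_0 \subset L$, on which $G$ acts faithfully and for which $L_0^G = k(Y)$.

\smallskip
{\bf Step 2: $\mu$ descends to a subfield of $F \cap k(Y)$.} Let $Z$ be a smooth projective model of $L_0$ and $Z \dasharrow M$ be its maximal rationally connected fibration; see~\cite[Section IV.5]{kollar}. The subfield $k(M) \subset L_0$ is canonical and thus $G$-invariant. By the theorem of T.~Graber, J.~Harris and J.~Starr~\cite[Corollary 1.4]{ghs}, $M$ is not uniruled.

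We claim that $G$ acts faithfully on $k(M)$. Assume the contrary. The kernel of the action is a non-trivial normal subgroup of $H^d$, so it contains one of the factors $H$. This factor acts faithfully on $L_0$ and trivially on $k(M)$. In other words, it acts faithfully and birationally on the generic fiber of $Z \dasharrow M$. That fiber is rationally connected of dimension $\leqslant 2d$, contradicting~\eqref{e.jordan}.

The inclusion $k(M) \subset L$ corresponds to a dominant rational map $C^d \times \mathbb A^d \dasharrow M$. As $M$ is not uniruled, this map is constant on the general fiber of the projection to $C^d$. That is, $k(M) \subset E$. Since $G$ acts faithfully on $k(M)$, the torsor $\mu$ descends to
\[ F_0 = k(M)^G \subset E^G \cap L_0^G = F \cap k(Y). \]

\smallskip
{\bf Step 3: $\dim(Y) \geqslant 2d$.} Let $w$ be the lexicographic monomial valuation in $x_1, \dots, x_d$ on $K$, trivial on $\kappa$. Its valuation ring dominates $R$. Since $w(t_i) = 2w(x_i)$, the restriction of $w$ to $F$ is a monomial valuation in $t_1, \dots, t_d$ of rank $d$, and the inertia group of $\mu$ at this valuation is $(\bbZ/2)^d$. By Step 2 and Lemma~\ref{lem.inertia},
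\begin{equation} \label{e.rank}
\rank w(k(Y)^*) \geqslant \rank w(F_0^*) \geqslant d.
\end{equation}

Let $y \in Y$ be the image of the closed point of $\Spec(R)$. The valuation ring of $w$ on $k(Y)$ dominates $\mathcal O_{Y, y}$, so its residue field contains $k(y)$. The torsor $\tau_\kappa$ descends to $k(y)$, and by~\eqref{e.fibers} we have $\trdeg_k k(y) \geqslant d$. Combining this with~\eqref{e.rank} and Abhyankar's inequality, we obtain
\[ \dim(Y) \geqslant \rank w(k(Y)^*) + \trdeg_k k(y) \geqslant 2d, \]
and Theorem~\ref{thm.main4} follows. \qed

\begin{rmk}
By Corollary~\ref{cor.main3}, the essential dimension of this torsor drops from $2d$ to at most $d$ over each of several finite \'etale extensions of $R$ whose degrees have greatest common divisor $1$. More generally, Theorem~\ref{thm.main1} shows that in characteristic $0$ a strict inequality $\ed(\tau) > \ed(\tau_K)$ can never be detected by a lower bound which is stable under finite \'etale extensions of degree prime to some $p$. We do not know whether $\ed(\tau)$ can be bounded by a function of $\ed(\tau_K)$ alone, independently of $G$ and $R$. Theorem~\ref{thm.main4} shows that such a function would have to be at least $2d$ at $d$.
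\end{rmk}

\end{document}
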